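\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\renewcommand{\Re}{\operatorname{Re}}

\title{Singularity-free gravitational pp-waves and\\
harmonic potentials with only bounded trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

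\begin{abstract}
We prove that a generic gravitational pp-wave is b-complete, so that the
Ehlers--Kundt conjecture fails even for spacetimes which are singularity-free in the
sense of Hawking and Ellis. We also prove that every trajectory of Newton's equation
in a generic harmonic potential on the plane is bounded. The completeness theorem
extends beyond driving paths of bounded variation and is sharp: among autonomous
waves, only plane waves develop all paths having finite $p$-variation for every $p>1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Ehlers and Kundt \cite{EK62} conjectured in 1962 that plane waves are the only
complete gravitational pp-waves. For geodesic completeness this was recently
disproved by Cairo \cite{Cai26a}. Geodesic completeness, however, concerns only
freely falling particles, and it allows them to escape to infinity in infinite time.
Two forms of the conjecture therefore remain:
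\begin{enumerate}
\item Is every gravitational pp-wave which is singularity-free, that is b-complete,
a plane wave?
\item Does every harmonic potential on the plane have an unbounded trajectory?
\end{enumerate}
We answer both questions in the negative. For autonomous waves, we also find how far
completeness has to be strengthened for the conjecture to become true.

The first question is one of non-explosion for a driven differential equation whose
coefficients have unbounded derivatives, and we approach it with the idea of Li and
Ying \cite{LY25}. They bound from below the cost of crossing each of a sequence of
shells. The driver is examined only on short windows whose length is dictated by the
shell, integral terms are absorbed into the driver, and fast motion along the shell
is tolerated. Their shells are spheres, across which the drift obeys an Osgood bound.
That bound fails for every harmonic potential of more than quadratic growth. The new
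ingredient here is the Lagoon Lemma (Lemma~\ref{lem:lagoon}), which supplies shells
to which the force is exactly tangent. It also answers the second question.

A \emph{gravitational pp-wave} is $\R^4$ with the Ricci-flat Lorentzian metric
\begin{equation}\label{eq:metric}
g_U=|\mathrm dx|^2+2\dd u\dd v+2U(x,u)\dd u^2,\qquad (x,u,v)\in\R^2\times\R\times\R,
\end{equation}
where the profile $U$ is smooth, and harmonic in $x$. It is a \emph{plane wave} if
each $U(\cdot,u)$ is a polynomial of degree at most two, and \emph{autonomous} if $U$
does not depend on $u$. Along a geodesic on which $u$ is not constant, in particular
along any timelike geodesic, $x$ solves Newton's equation with $u$ as time:
\begin{equation}\label{eq:newton}
\dot x=q,\qquad \dot q=\nabla U(x,u).
\end{equation}

A general curve is described by the components of its velocity in a parallel frame.
Integrating these gives a path $X=(\tau,w,s)$ in $\R\times\R^2\times\R$, which we
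call the \emph{driver}. The curve is the Cartan development of $X$, and is recovered
from
\begin{equation}\label{eq:dev}
\begin{gathered}
\mathrm du=\mathrm d\tau,\qquad \mathrm dx=q\dd\tau+\mathrm dw,\qquad
\mathrm dq=\nabla U(x,u)\dd\tau,\\
\mathrm dv=\mathrm ds-q\cdot\mathrm dw-\big(U(x,u)+\tfrac12|q|^2\big)\dd\tau ,
\end{gathered}
\end{equation}
see Lemma~\ref{lem:frame}. The spacetime is \emph{b-complete} if every $C^1$ curve
on $[0,1)$ whose driver has finite length has an endpoint. This notion is due to
Schmidt \cite{Sch71}, and is the definition of a singularity-free spacetime in
\cite[Section 8.1]{HE73}.

Equation \eqref{eq:dev} makes sense, with Young integrals, whenever $X$ is continuous
and has finite $p$-variation for some $p<2$. Given a class $\cX$ of such paths on
$[0,1]$, we call $g_U$ \emph{complete for $\cX$} if \eqref{eq:dev} has a solution on
all of $[0,1]$ for every $X\in\cX$ and every initial condition. Geodesic completeness
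is completeness for linear paths.

\subsection{Main Results}

Let $\cP$ be the Fr\'echet space of all profiles, with locally uniform convergence of
all derivatives. Let $\cH\subset\cP$ be the closed subspace of autonomous profiles,
that is, of harmonic functions on $\R^2$. A set is \emph{residual} if it contains a
countable intersection of dense open sets. In both spaces the plane waves form a
proper closed subspace, so every residual set contains waves which are not plane.

\begin{main}[Theorem \ref{thm:bounded}]\label{main:A}
For a residual set of $U\in\cH$, Newton's equation \eqref{eq:newton} has a Lipschitz
first integral which tends to infinity as $|x|+|q|\to\infty$. In particular, all of
its solutions are defined and bounded on the whole real line.
\end{main}

Thus a static source-free field, which cannot have a potential well, can
nevertheless confine every particle of every energy. No harmonic polynomial does so.
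Corollary~\ref{cor:dim} gives confining harmonic potentials on $\R^d$ for all $d\ge2$.

We now allow general drivers. A \emph{gauge} is an arbitrary function
$\Lambda:(1,2)\to[1,\infty)$. Writing $\|X\|_p$ for the $p$-variation, we set
\[
\cX_\Lambda=\Big\{X\in C([0,1];\R^4):\ \sup_{1<p<2}\|X\|_p/\Lambda(p)<\infty\Big\}.
\]
Each $\cX_\Lambda$ contains the continuous paths of bounded variation. The gauge
$\Lambda(p)=(p-1)^{-1}$, for example, also admits all log-Lipschitz paths.

\begin{main}[Theorem \ref{thm:complete}]\label{main:B}
Let $\Lambda$ be a gauge. The profiles $U$ for which $g_U$ is complete for
$\cX_\Lambda$ form a residual subset of $\cP$, and the autonomous ones form a
residual subset of $\cH$. In particular, a generic gravitational pp-wave is
b-complete.
\end{main}

The union of all the classes $\cX_\Lambda$ is the class $\cX_{1+}$ of continuous
paths having finite $p$-variation for every $p>1$. Theorem~\ref{main:B} is sharp, in
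that the autonomous conjecture holds for this union.

\begin{main}[Theorem \ref{thm:rigid}]\label{main:C}
An autonomous gravitational pp-wave is complete for $\cX_{1+}$ if and only if it is a
plane wave.
\end{main}

We claim no novelty for the existence or abundance of geodesically complete waves,
which is due to \cite{Cai26a}, although our proofs do not use that work. To our
knowledge, neither a b-complete gravitational pp-wave other than a plane wave nor a
harmonic potential with only bounded trajectories was known. We do not know whether
Theorem~\ref{main:C} holds for all non-autonomous profiles.

\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:background} reviews earlier work and states the known results
that we use.
\item Section~\ref{sec:confine} constructs the shells and proves
Theorem~\ref{main:A}.
\item Section~\ref{sec:driven} estimates the cost of crossing a shell, and proves
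Theorems~\ref{main:B} and~\ref{main:C}.
\item Appendix~\ref{sec:model} proves Lemma~\ref{lem:model}, on a stable periodic
orbit in an explicit harmonic potential.
\end{itemize}

\subsection{Notations}

We identify $\R^2$ with $\C$, so that $\nabla\Re F=\overline{F'}$ for holomorphic
$F$. The symbol $\nabla$ acts on $x$ only. Points of phase space are written
$\xi=(x,q)\in\R^4$, and $B_R$ is the closed ball of radius $R$ about the origin, in
$\R^2$ or $\R^4$ according to context.

For a smooth function $U$ on $\R^2$, the Hamiltonian of \eqref{eq:newton} is
$H_U=\frac12|q|^2-U(x)$. A \emph{first integral} of a vector field or Hamiltonian is
a function which is constant along every orbit segment. It need not be
differentiable.

For a path $Y$ on an interval $I$, we put
$\|Y\|_{p;I}^p=\sup\sum_i|Y_{t_{i+1}}-Y_{t_i}|^p$, the supremum being over partitions
of $I$, and we drop $I$ when it is clear. The value of a constant $C$ may change from
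line to line.

\section{Background}\label{sec:background}

\subsection{The Ehlers--Kundt conjecture}

We refer to \cite{RAC23} for the history of the problem. For plane waves
\eqref{eq:newton} is linear, so they are geodesically complete. The next simplest
profile is not.

\begin{example}
For $U=\Re x^3$ the real axis is invariant, and there \eqref{eq:newton} reads
$\ddot x=3x^2$. The solution $x(t)=2(1-t)^{-2}$ explodes at time $1$.
\end{example}

Flores and S\'anchez proved the conjecture for polynomially bounded profiles. We need
the following case.

\begin{theorem}[{\cite[Theorem 1.1]{FS20}}]\label{thm:FS}
If $U$ is a harmonic polynomial on $\R^2$ of degree at least three, then
\eqref{eq:newton} has a maximal solution which is not defined for all time.
\end{theorem}

Frauenberger, Grant and Steinbauer \cite{FGS26} showed that the conjecture fails for
impulsive waves, whose profiles are distributions in $u$. The smooth conjecture was
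disproved by Cairo \cite{Cai26a}, the work closest to ours. Her examples are
autonomous, and she obtains among them a single complete wave whose translates
approximate all others. Rigidity can be restored by causality assumptions. This was
shown for strongly causal autonomous waves by Costa e Silva, Flores and Herrera
\cite{CFH16}, and for all distinguishing waves by Cairo \cite{Cai26b}.
Theorem~\ref{main:C} restores it by a completeness assumption alone.

\subsection{Development and b-completeness}

Geroch \cite{Ger68} constructed a geodesically complete spacetime in which an
observer with bounded acceleration has only a finite lifetime. This is the reason for
testing all curves, as b-completeness does. The choice of parallel frame is
immaterial, since a different one changes the driver by a constant invertible matrix.

\begin{lemma}\label{lem:frame}
Let $(x,u,v)$ be a $C^1$ curve and let $q$ solve $\dot q=\dot u\,\nabla U(x,u)$. Then
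\[
E_0=\partial_u+\sum_iq_i\partial_{x_i}-\big(U+\tfrac12|q|^2\big)\partial_v,\qquad
E_i=\partial_{x_i}-q_i\partial_v,\qquad \partial_v
\]
is a parallel frame along the curve, and the components
$(\dot\tau,\dot w,\dot s)$ of the velocity in this frame satisfy \eqref{eq:dev}.
Consequently, completeness for continuous paths of bounded variation implies
b-completeness. The same holds with $x\in\R^d$.
\end{lemma}
\begin{proof}
Up to symmetry, the only non-zero Christoffel symbols are
$\Gamma^i_{uu}=-\partial_iU$, $\Gamma^v_{ui}=\partial_iU$ and
$\Gamma^v_{uu}=\partial_uU$. The covariant derivatives of $\partial_v$,
$\partial_{x_i}$ and $\partial_u-U\partial_v$ along the curve are therefore $0$,
$\dot u\,\partial_iU\,\partial_v$ and $-\dot u\sum_i\partial_iU\,\partial_{x_i}$.
Hence the frame is parallel. Expanding
$\dot\tau E_0+\sum_i\dot w_iE_i+\dot s\,\partial_v$ in coordinates gives
\eqref{eq:dev}. Finally, a driver of finite length on $[0,1)$ extends continuously to
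$[0,1]$, and a solution of \eqref{eq:dev} on $[0,1]$ provides the endpoint.
\end{proof}

We use the following facts about Young integration with $1\le p<2$; see \cite{FV10}.
The usual chain rule holds, and
\begin{equation}\label{eq:young}
\Big\|\int Y\dd\tau\Big\|_{p;I}\le
C_p\big(\sup\nolimits_I|Y|+\|Y\|_{p;I}\big)\|\tau\|_{p;I}.
\end{equation}
For continuous $\tau$, the function $[a,b]\mapsto\|\tau\|^p_{p;[a,b]}$ is continuous
and superadditive. An equation with smooth coefficients has a unique maximal
solution, which is global if it is bounded or if the coefficients are affine. In
\eqref{eq:dev} the coordinate $v$ is given by integrals of the others, so only
$(x,q)$ can explode.

\subsection{Invariant tori}

Invariant tori have been used to bound all solutions of an equation since the work of
Morris \cite{Mor76} and of Dieckerhoff and Zehnder \cite{DZ87} on oscillators with
confining potentials. Combining them with Runge approximation is a strategy which
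Enciso and Peralta-Salas \cite{EP15} used to construct vortex tubes. We need the fact
that the surviving tori form a differentiable family. The following is a special case
of P\"oschel's theorem \cite[Theorem A]{Pos82}, written in action variables.

\begin{theorem}\label{thm:KAM}
Let $h$ be real analytic near $I_0\in\R^2$, with $\det D^2h(I_0)\ne0$. There is an
integer $m$ with the following property. Let $B'\subset B$ be two sufficiently small
closed discs of different radii centred at $I_0$, and let $d_0,\varepsilon>0$. If $K$
is a smooth Hamiltonian on $\T^2\times B$ and $\|K-h\|_{C^m}$ is small enough, then
there is a $C^1$ embedding $\Theta:\T^2\times B'\to\T^2\times B$, within
$\varepsilon$ of the identity in $C^1$, such that $\Theta(\T^2\times\{I\})$ is
invariant under the flow of $K$ whenever
\[
|j\cdot Dh(I)|\ge d_0|j|^{-2}\qquad\text{for all }j\in\mathbb Z^2\setminus\{0\}.
\]
\end{theorem}

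\section{Confinement in harmonic potentials}\label{sec:confine}

A particle of energy $E$ moves in the region $\{U\ge-E\}$. By the maximum principle,
every component of $\{U>-E\}$ is unbounded when $U$ is harmonic. Energy alone can
therefore not confine the particle, and each exit has to be closed in phase space.

\subsection{A stable periodic orbit}

The exits will be closed using one fixed local model. It has a stable periodic orbit
of zero energy which comes to rest at the origin, and its zero-energy region lies to
the right of that point.

\begin{lemma}\label{lem:model}
There are a simply connected domain $\Omega\subset\C$, a bounded open set $O$ with
$0\in O$ and $\overline O\subset\Omega$, and a holomorphic function $\Phi$ on
$\Omega$ with $\Phi(0)=0$, such that the following hold.
\begin{enumerate}
\item[(i)] If $\zeta\in O$ and $\Re\zeta\le0$, then
$\Re\Phi(\zeta)\le\frac12\Re\zeta$.
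\item[(ii)] Put $H_*(\zeta,\kappa)=\frac12|\kappa|^2-\Re\Phi(\zeta)$. There are a
compact set $K\subset O\times\R^2$, a neighbourhood $\mathcal N$ of $(0,0)$, an
integer $m\ge1$ and constants $\eta_*,L_*>0$ such that every smooth Hamiltonian $H$
on $O\times\R^2$ with $\|H-H_*\|_{C^m(K)}<\eta_*$ has an $L_*$-Lipschitz first
integral with values in $[0,1]$, supported in $K$ and equal to $1$ on $\mathcal N$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{sec:model}.

\subsection{Construction of the shells}

\begin{lemma}[Lagoon]\label{lem:lagoon}
For every integer $N\ge1$ there are a complex polynomial $f$ divisible by $x^N$, an
integer $m$ and constants $R,L,\eta,c_0>0$ with the following property. If $U$ is
smooth on $\R^2$ and $\|U-\Re f\|_{C^m(B_R)}<\eta$, then $H_U$ has an $L$-Lipschitz
first integral $\cL:\R^4\to[0,1]$ which equals $1$ on $B_{c_0}$ and vanishes outside
$B_R$.
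\end{lemma}

The picture behind the proof is as follows. The zero-energy region of $\Re x^N$
consists of $N$ sectors. We bend the sides of each sector together until only a
narrow inlet remains, and let the inlet open into a small lagoon carrying a copy of
the model. Seen from the lagoon, the inlet is almost a single point of the shore,
namely the point where the periodic orbit comes to rest. Whatever passes through the
inlet is thus inside the tori which surround that orbit. These tori stay away from
the inlet, and so survive its opening.

\begin{proof}
We use the notation of Lemma~\ref{lem:model}. Fix $r>0$ so small that $B_r\subset O$
and
\begin{equation}\label{eq:r}
\Big\{(\zeta,\kappa):\ |\zeta|\le r,\ |\kappa|^2\le4\big(r+\sup\nolimits_{B_r}|\Phi|\big)\Big\}
\subset\mathcal N .
\end{equation}
Fix also an annulus $\mathcal A=\{r/4<|\zeta|<R_0\}$ with
$\overline O\subset\{|\zeta|<R_0\}$.

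\emph{Step 1: the inlets.} For small $\delta>0$, let
\[
h(\zeta)=\delta\zeta+\frac{\zeta}{\zeta+\delta^2},\qquad
\Pi=\{\Re\zeta>-\delta^2\}.
\]
If $h(\zeta_1)=h(\zeta_2)$ and $\zeta_1\neq\zeta_2$, then
$(\zeta_1+\delta^2)(\zeta_2+\delta^2)=-\delta$. A product of two numbers with
positive real parts is never a negative real number, so $h$ is injective on $\Pi$.
Its inverse $\psi$ is holomorphic on the simply connected domain $h(\Pi)$, and
$\psi(0)=0$. On the open set $\mathcal D=\{x:x^N\in h(\Pi\cap\Omega)\}$, which
contains $0$, define
\[
\zeta(x)=\psi(x^N),\qquad F(x)=\Phi(\zeta(x)).
\]

On the whole annulus $\mathcal A$ we have $h=1+O(\delta)$ and
$h'=\delta(1+O(\delta))$. Hence the $N$ functions
$x_j(\zeta)=e^{2\pi ij/N}h(\zeta)^{1/N}$ are holomorphic on $\mathcal A$, and
\[
a(\zeta):=(\delta/N)^2\,|x_j'(\zeta)|^{-2}\longrightarrow1\qquad(\delta\to0),
\]
locally uniformly with all derivatives. The set
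$\{x\in\mathcal D:\zeta(x)\in\mathcal A\}$ is the disjoint union of the $N$ open
sheets $x_j(\mathcal A\cap\Pi\cap\Omega)$. Over the $j$-th sheet we use the
coordinates $(\zeta,\kappa)$ given by
\[
x=x_j(\zeta),\qquad q=(\delta/N)\,\kappa\big/\overline{x_j'(\zeta)} .
\]
As $q\cdot\mathrm dx=(\delta/N)\,\kappa\cdot\mathrm d\zeta$, Hamilton's equations
keep their form up to a constant rescaling of time. In these coordinates,
\begin{equation}\label{eq:sheet}
H_U=\tfrac12a(\zeta)|\kappa|^2-\Re\Phi(\zeta)-(U-\Re F)(x_j(\zeta)).
\end{equation}

\emph{Step 2: a first integral in each lagoon.} Let $\theta_1$ be smooth, equal to
$0$ for $|\zeta|\le r/3$ and to $1$ for $|\zeta|\ge r/2$, and put
$\tilde a=1+\theta_1(a-1)$ on $O$. From now on, fix $\delta$ so small that
$\delta^2<r/8$, that $\tilde a\ge\frac12$, and that
$\|\frac12(\tilde a-1)|\kappa|^2\|_{C^m(K)}<\eta_*/2$. Let $\theta_2$ be smooth,
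compactly supported in $\mathcal A\cap\Pi\cap\Omega$, and equal to $1$ on
\[
\{\zeta\in\overline O:\ |\zeta|\ge r/2,\ \Re\zeta\ge-\delta^2/2\}.
\]
Define Hamiltonians on $O\times\R^2$ by
\[
H_j=\tfrac12\tilde a(\zeta)|\kappa|^2-\Re\Phi(\zeta)
-\theta_2(\zeta)\,(U-\Re F)(x_j(\zeta)).
\]
Put $\epsilon=\delta^2/16$ and
\[
D=\{x\in\mathcal D:\ \zeta(x)\in O,\ \Re\zeta(x)>-\delta^2/2\}.
\]
This open set has compact closure in $\mathcal D$. Let $K_1\subset\mathcal D$ be a
compact neighbourhood of $\overline D$ and of the sets
$x_j(\operatorname{supp}\theta_2)$. There is $\eta>0$ such that the condition
\begin{equation}\label{eq:close}
\|U-\Re F\|_{C^m(K_1)}<2\eta
\end{equation}
implies $|U-\Re F|\le\epsilon/4$ on $D$ and $\|H_j-H_*\|_{C^m(K)}<\eta_*$ for all
$j$. Assume \eqref{eq:close}, and let $G_j$ be the first integral of $H_j$ given by
Lemma~\ref{lem:model}. By \eqref{eq:sheet}, $H_j=H_U$ over the part of $D$ which lies
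on the $j$-th sheet and has $|\zeta|>r/2$.

\emph{Step 3: gluing.} Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on
$[-\epsilon/2,\epsilon/2]$ and supported in $[-\epsilon,\epsilon]$. Set
\[
\cL(x,q)=\begin{cases}
\chi(H_U),& x\in D,\ |\zeta(x)|<r,\\
\chi(H_U)\,G_j(\zeta,\kappa),& x\in D,\ |\zeta(x)|>r/2,\ x\text{ on the $j$-th sheet},\\
0,&x\notin D .
\end{cases}
\]
The first two formulas agree where both apply. Indeed, if $r/2<|\zeta|<r$ and
$\chi(H_U)\neq0$, then
$\frac14|\kappa|^2\le H_U+U\le\frac54\epsilon+\sup_{B_r}|\Phi|$, so $G_j=1$ by
\eqref{eq:r}.

Next suppose $\cL(x,q)\ne0$. Then
\[
\Re\Phi(\zeta(x))\ge U(x)-\epsilon/4\ge-H_U-\epsilon/4>-\delta^2/8,
\]
so $\Re\zeta(x)>-\delta^2/4$ by Lemma~\ref{lem:model}(i). Also, $\zeta(x)$ lies in
$B_r$ or in the projection of $K$. Hence $x$ lies in a compact subset of $D$, and $q$
in a bounded set, both independent of $U$.

It follows that near each point of $\R^4$ the function $\cL$ is given by one of the
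three formulas. Each is a first integral of $H_U$, with a local Lipschitz constant
bounded independently of $U$. So $\cL$ is a first integral and is $L$-Lipschitz, for
some $L$ independent of $U$. It equals $1$ when $x\in D$, $|\zeta(x)|<r$ and
$|\Re F(x)|+\frac12|q|^2<\epsilon/4$. These conditions define a fixed neighbourhood
of the origin.

\emph{Step 4: polynomial approximation.} By Runge's theorem, $\Phi$ and $\psi$ are
locally uniform limits of polynomials on $\Omega$ and on $h(\Pi)$. Composing these
and subtracting the value at $0$, we see that $F$ is a locally uniform limit on
$\mathcal D$ of polynomials in $x^N$ which vanish at $0$. By Cauchy's estimates, one
of them, $f$, satisfies $\|\Re f-\Re F\|_{C^m(K_1)}<\eta$. Choose $R$ so large that
the balls $B_R$ contain $K_1$ and the supports of the functions $\cL$. The hypothesis
of the lemma then implies \eqref{eq:close}.
\end{proof}

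\subsection{Applications to generic potentials}

Since $f$ vanishes to high order, a large copy of it can be added to any polynomial
with almost no effect on a given compact set. If $P$ has degree at most $n$ in $x$,
we shall always take
\begin{equation}\label{eq:Urho}
\nu=n+2,\qquad N=2\nu+1,\qquad U_\rho=P+\rho^{2\nu}\Re f(x/\rho),
\end{equation}
with $f$ from Lemma~\ref{lem:lagoon}. As $N>2\nu$, we have $U_\rho\to P$ when
$\rho\to\infty$, locally uniformly with all derivatives. At scale $\rho$, on the
other hand, the new term dominates:
\begin{equation}\label{eq:dominate}
\rho^{-2\nu}U_\rho(\rho x)-\Re f(x)=\rho^{-2\nu}P(\rho x)=O(\rho^{-\nu-2}),
\end{equation}
again locally uniformly with all derivatives.

\begin{theorem}\label{thm:bounded}
Let $U_0$ be a real polynomial on $\R^2$, possibly zero. For a residual set of $U$ in
the affine space $U_0+\cH$, the Hamiltonian $H_U$ has a $1$-Lipschitz first integral
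$\cI:\R^4\to[0,\infty)$ with $\cI(\xi)\to\infty$ as $|\xi|\to\infty$. For such $U$,
every solution of \eqref{eq:newton} is defined and bounded on $\R$.
\end{theorem}
\begin{proof}
Let $\mathcal G_k$ be the set of $U$ for which $H_U$ has a compactly supported
$2^{-k}$-Lipschitz first integral $\cL_k:\R^4\to[0,1]$ equal to $1$ on $B_k$. We
claim that the interior of $\mathcal G_k$ is dense.

Polynomials are dense in $U_0+\cH$. Let $P$ be one of them, and use the notation of
\eqref{eq:Urho} and Lemma~\ref{lem:lagoon}. The set
\[
\big\{U:\ \|\rho^{-2\nu}U(\rho\,\cdot)-\Re f\|_{C^m(B_R)}<\eta\big\}
\]
is open, and by \eqref{eq:dominate} it contains $U_\rho$ for large $\rho$. For $U$ in
this set, the lemma gives a first integral $\cL$ for the potential
$\rho^{-2\nu}U(\rho\,\cdot)$. Then $\cL(x/\rho,q/\rho^\nu)$ is a first integral of
$H_U$. For $\rho\geq1$ it is $(L/\rho)$-Lipschitz and equals $1$ on $B_{c_0\rho}$.
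So $U_\rho$ is an interior point of $\mathcal G_k$ for all large $\rho$. Since
$U_\rho\to P$, the claim follows.

For $U$ in the residual set $\bigcap_k\mathcal G_k$, put
$\cI=\sum_{k\ge1}(1-\cL_k)$. The sum is locally finite, and it is a $1$-Lipschitz
first integral. Outside the supports of $\cL_1,\dots,\cL_k$ it is at least $k$. Its
sublevel sets are thus compact and invariant, which gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:dim}
For every $d\ge2$ there is a harmonic function on $\R^d$ for which all solutions of
Newton's equation are bounded on $\R$. The corresponding Ricci-flat pp-wave on
$\R^{d+2}$ can be taken b-complete, and it is not a plane wave.
\end{corollary}
\begin{proof}
Take $U$ and $\cI$ from Theorem~\ref{thm:bounded} with $U_0=\frac{d-2}4|x|^2$. Then
$U(x)-\frac12|x'|^2$ is harmonic on $\R^2\times\R^{d-2}$, and
$\mathcal J=\cI(x,q)+(|x'|^2+|q'|^2)^{1/2}$ is a Lipschitz first integral with
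compact sublevel sets. The potential is not quadratic, since a harmonic polynomial of
degree at most two is affine or has a positive Hessian eigenvalue, and in either case
has unbounded trajectories.

Let $\varphi$ be the Newtonian flow. For a $C^1$ driver, the phase-space component of
\eqref{eq:dev} satisfies
$\xi_{t+\sigma}=\varphi_{\sigma\dot\tau_t}(\xi_t)+\sigma(\dot w_t,0)+o(\sigma)$. Hence
$|\frac{\mathrm d}{\mathrm dt}\mathcal J(\xi_t)|\le C|\dot w_t|$ almost everywhere.
If the driver has finite length, $\xi$ is therefore bounded. All components of
\eqref{eq:dev} then have finite variation, and the curve has an endpoint.
\end{proof}

\section{Non-explosion of the development}\label{sec:driven}

If the profile depends on $u$ there is in general no first integral, and if the
driver has infinite length the argument of Corollary~\ref{cor:dim} gives no bound.
Both difficulties are met by working on windows adapted to the shell being crossed.

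\subsection{Lower bound on the cost of crossing a shell}

The next lemma is our version of the interactive bound of \cite{LY25}. As there, the
integral of the perturbing field is treated as part of the driver, and is estimated
one window at a time.

\begin{lemma}\label{lem:cost}
Let $1\le p<2$, let $b$ be a smooth compactly supported vector field on $\R^4$, and
let $\cL$ be a Lipschitz first integral of $b$. There is a constant $C$ with the
following property. Let $\tau$ and $\gamma$ be continuous paths of finite
$p$-variation on $[0,t]$, and let $\xi$ solve
\[
\mathrm d\xi=\big(b(\xi)+b_1(\xi,\tau)\big)\dd\tau+\mathrm d\gamma
\]
there. Suppose that $|b_1|+|Db_1|\le\eta\le1$ on a convex set containing the range of
$(\xi,\tau)$. Then, with $M=1+\|\tau\|_p^p+\|\gamma\|_p^p$,
\[
|\cL(\xi_t)-\cL(\xi_0)|\le C\big(M^{1-1/p}\|\gamma\|_p+M\eta\big).
\]
\end{lemma}
\begin{proof}
Let $c>0$ be a small constant, depending only on $b$ and $p$. By continuity and
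superadditivity, $[0,t]$ can be divided into at most $CM$ windows $I=[t_0,t_1]$ with
$\|\tau\|_{p;I}\le c$ and $\|\gamma\|_{p;I}\le c$. Fix a window, and take all norms
on it. By \eqref{eq:young},
\[
\|\xi\|_p\le Cc\,(1+\|\xi\|_p)+c,
\]
so $\|\xi\|_p\le1$ if $c$ is small. Another application of \eqref{eq:young} shows
that the effective driver $\tilde\gamma=\gamma+\int b_1(\xi,\tau)\dd\tau$ satisfies
$\|\tilde\gamma\|_p\le\|\gamma\|_p+C\eta$.

Let $\varphi$ be the flow of $b$, and put
$\tilde\xi_\sigma=\varphi_{\tau_\sigma-\tau_{t_0}}(\xi_{t_0})$ for $\sigma\in I$.
Then $\mathrm d\tilde\xi=b(\tilde\xi)\dd\tau$, the function $\cL$ is constant along
$\tilde\xi$, and $\|\tilde\xi\|_p\le c\sup|b|\le1$. The difference
$\Delta=\xi-\tilde\xi$ vanishes at $t_0$ and satisfies
\[
\mathrm d\Delta=\big(b(\xi)-b(\tilde\xi)\big)\dd\tau+\mathrm d\tilde\gamma .
\]
Write $b(\xi)-b(\tilde\xi)=\int_0^1Db(\tilde\xi+\lambda\Delta)\dd\lambda\;\Delta$.
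Since $Db$ is bounded and Lipschitz, the supremum norm and the $p$-variation of this
path are at most $C\|\Delta\|_p$. Thus
$\|\Delta\|_p\le Cc\|\Delta\|_p+\|\tilde\gamma\|_p$, and for small $c$ we obtain
\[
|\cL(\xi_{t_1})-\cL(\xi_{t_0})|=|\cL(\xi_{t_1})-\cL(\tilde\xi_{t_1})|
\le C\big(\|\gamma\|_{p;I}+\eta\big).
\]
Summing over the windows, H\"older's inequality and superadditivity give the result.
\end{proof}

\subsection{Generic b-completeness}

\begin{theorem}\label{thm:complete}
Let $\Lambda$ be a gauge, and let $\mathcal S$ be either $\cP$ or $\cH$. For a
residual set of $U\in\mathcal S$, the metric $g_U$ is complete for $\cX_\Lambda$, and
hence b-complete.
\end{theorem}
\begin{proof}
Let $\mathcal B_k$ be the set of $U\in\mathcal S$ for which \eqref{eq:dev} has a
solution on $[0,1]$ whenever
\begin{equation}\label{eq:data}
|(x_0,q_0)|\le k,\qquad |u_0|\le k,\qquad
\|X\|_p\le k\Lambda(p)\ \text{ for all }p\in(1,2).
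\end{equation}
It suffices to show that each $\mathcal B_k$ has dense interior. The statement on
b-completeness then follows from Lemma~\ref{lem:frame}.

The Taylor polynomials in $x$ of a profile are again profiles. They converge to it in
$\cP$, by Cauchy's estimates applied to each $u$-derivative. So let
$P\in\mathcal S$ be a polynomial in $x$ of degree at most $n$, with coefficients
smooth in $u$. Define $\nu$, $f$ and $U_\rho\in\mathcal S$ by \eqref{eq:Urho}. Let
$R$, $c_0$ and the first integral $\cL$ of $H_{\Re f}$ be given by
Lemma~\ref{lem:lagoon}. Put
\[
p=1+\frac1{2\nu},\qquad T=k+k\Lambda(p),\qquad
Z_U(x,u)=\rho^{-2\nu}U(\rho x,u)-\Re f(x).
\]
The set
\[
\mathcal U_\rho=\big\{U\in\mathcal S:\ \|Z_U\|_{C^2(B_R\times[-T,T])}<\rho^{-\nu-1}\big\}
\]
is open, and by \eqref{eq:dominate} it contains $U_\rho$ for large $\rho$. As
$U_\rho\to P$, it remains to prove that $\mathcal U_\rho\subset\mathcal B_k$ for
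large $\rho$.

Let $U\in\mathcal U_\rho$, and consider a maximal solution of \eqref{eq:dev} with
data satisfying \eqref{eq:data}. Then $|u|\le T$. We pass to the scale of the shell
by setting
\[
\bar\xi=(\bar x,\bar q)=(x/\rho,\,q/\rho^\nu),\qquad \bar\tau=\rho^{\nu-1}u,\qquad
\gamma=(w/\rho,\,0).
\]
Let $b$ be the vector field $(\bar q,\nabla\Re f(\bar x))$, multiplied by a smooth
cut-off function equal to $1$ on $B_R$. It still has $\cL$ as a first integral. As
long as $\bar\xi\in B_R$,
\[
\mathrm d\bar\xi=\big(b(\bar\xi)+b_1(\bar\xi,\bar\tau)\big)\dd\bar\tau+\mathrm d\gamma,
\qquad b_1=\big(0,\nabla Z_U(\bar x,\rho^{1-\nu}\bar\tau)\big).
\]
On the convex set $\{|\bar\xi|\le R,\ |\bar\tau|\le\rho^{\nu-1}T\}$ we have
$|b_1|+|Db_1|\le C\rho^{-\nu-1}$.

For $\rho>k/c_0$ the solution starts in $B_{c_0}$, where $\cL=1$. Suppose that it
reaches $|\bar\xi|=R$, where $\cL=0$. Apply Lemma~\ref{lem:cost} up to the first such
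time. Here $M\le C\rho^{(\nu-1)p}$ and $\|\gamma\|_p\le C/\rho$, so
\[
1\le C\big(\rho^{(\nu-1)(p-1)-1}+\rho^{(\nu-1)p-\nu-1}\big)\le C\rho^{-1/2}.
\]
The constant depends on $k$, $\Lambda$ and $P$, but not on $\rho$, $U$ or the data.
For large $\rho$ this is impossible. Hence $\bar\xi$ stays in $B_R$, and the solution
is global.
\end{proof}

\subsection{Sharpness of Theorem~\ref{thm:complete}}

Li and Ying \cite{LY25} show that their criterion is sharp by means of a small driver
synchronised with the fast motion. We use the same mechanism. Where the Hessian of
$U$ is large, many tiny loops in the driver change the momentum at little cost in
$p$-variation. The choice of radii below is the device of Borel's growth lemma.

\begin{theorem}\label{thm:rigid}
Let $U\in\cH$. If $U$ is a polynomial of degree at most two, then $g_U$ is complete
for all continuous paths of finite $p$-variation with $p<2$. Otherwise, there are a
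driver $X\in\cX_{1+}$ and an initial condition for which the solution of
\eqref{eq:dev} explodes.
\end{theorem}
\begin{proof}
In the quadratic case the equation for $(x,q)$ is affine. For a polynomial of higher
degree, Theorem~\ref{thm:FS} gives explosion for a linear driver. So let $U=\Re F$,
with $F$ a transcendental entire function.

We construct a piecewise linear driver with $s=0$ from two kinds of segments. Changing
$\tau$ with $w$ fixed runs the Newtonian flow, forwards or backwards. Changing $w$
with $\tau$ fixed translates $x$ and leaves $q$ unchanged. Note that
$D^2U(x)a=\overline{F''(x)a}$, so the Hessian is $|F''(x)|$ times an isometry.

\emph{Step 1: the shells.} For large $k$, define $r_k$ by
$\max_{B_{r_k}}|F''|=e^k$, and choose $x_k$ with $|x_k|=r_k$ and $|F''(x_k)|=e^k$.
Then $r_k\uparrow\infty$, and $\log r_k=o(k)$ because $F''$ is transcendental. Call
$k$ \emph{wide} if $r_{k+1}-r_k\ge k^{-2}$. Since $\sum k^{-2}<\infty$, there are
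infinitely many wide indices. Put
\[
Q_k=k(1+r_{k+1}),\qquad W_k=Q_k^3e^{k/2},\qquad \varepsilon_k=Q_k^{-6}e^{-k/2}.
\]
Thus $Q_k\ge k$, $\log Q_k=o(k)$, and $W_k$ is increasing. From now on $k$ is large
and wide. We have $|\nabla U|\le Q_ke^k$ on $B_{r_{k+1}}$, and the Schwarz lemma gives
\begin{equation}\label{eq:hess}
|F''(x)-F''(x_k)|\le e^k/10\qquad\text{on }D_k=\{|x-x_k|\le k^{-2}/60\}.
\end{equation}

\emph{Step 2: steering.} Let $|q_0|,|q_*|\le3W_k$. We claim that $(x_k,q_0)$ can be
moved to a state $(x_k,q)$ with $|q-q_*|\le1$ by at most $12\,Q_k^{15}e^{k/2}$ closed
loops of length $4\varepsilon_k$, followed by a translation of length at most
$k^{-2}$.

Drop the index from $Q_k,W_k,\varepsilon_k$, and let $A=D^2U(x_k)$. Suppose that the
current state satisfies
\begin{equation}\label{eq:state}
|x-x_k|\le12Q^{-3},\qquad 1<|q-q_*|\le6W .
\end{equation}
Choose $a$ with $|a|=\varepsilon$ such that $-Aa$ is a positive multiple of $q_*-q$.
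Perform the loop which adds $\varepsilon$ to $\tau$, then $a$ to $w$, then
$-\varepsilon$ to $\tau$, and finally $-a$ to $w$. As long as the position is in
$D_k$, the momentum is at most $9W+2\varepsilon Qe^k\le10W$. The position therefore
moves by at most $20\varepsilon W+2\varepsilon\le22Q^{-3}$, and it does remain in
$D_k$.

Parametrise both Newtonian arcs of the loop by $t\in[0,\varepsilon]$, and let $y(t)$
be the position on the second minus the position on the first. By \eqref{eq:hess},
\[
\ddot y=A(t)y,\qquad \|A(t)-A\|\le e^k/10,\qquad
y(\varepsilon)=a,\qquad \dot y(\varepsilon)=0 .
\]
As $e^k\varepsilon^2=Q^{-12}\le\frac1{10}$, integrating gives
$|y|\le\frac{11}{10}\varepsilon$, and then
\[
|y-a|\le e^k\varepsilon^3,\qquad
|\dot y(0)+\varepsilon Aa|\le\tfrac12e^k\varepsilon^2 .
\]
After the loop the state is $(x+y(0)-a,\ q+\dot y(0))$. Since
$|\varepsilon Aa|=e^k\varepsilon^2<|q-q_*|$, the loop reduces $|q-q_*|$ by at least
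$\frac12e^k\varepsilon^2$. It moves $x$ by at most $e^k\varepsilon^3$.

We repeat this while $|q-q_*|>1$. There can be at most
$12W/(e^k\varepsilon^2)=12Q^{15}e^{k/2}$ loops. Together they move $x$ by at most
$12W\varepsilon=12Q^{-3}$, so \eqref{eq:state} holds before each of them. A
translation back to $x_k$ completes the proof of the claim.

\emph{Step 3: crossing to the next wide shell.} Let $k'$ be the next wide index after
$k$, and start from $(x_k,q_0)$ with $|q_0|\le3W_k$. Let $\hat x$ be the point of the
segment $[0,x_{k'}]$ with $|\hat x|=r_{k+1}-\frac12k^{-2}$. Set
\[
t_k=(1+r_{k+1})/W_k\le Q_k^{-2}e^{-k/2},\qquad q_*=(\hat x-x_k)/t_k ,
\]
so that $|q_*|\le2W_k$. Steer as in Step 2, and then run the flow for time $t_k$.
While it is in $B_{r_{k+1}}$, the position at time $t\le t_k$ differs from $x_k+tq_*$
by at most
\[
t_k+\tfrac12t_k^2Q_ke^k\le Q_k^{-2}e^{-k/2}+Q_k^{-3}<\tfrac12k^{-2}.
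\]
The segment $[x_k,\hat x]$ is at distance at least $\frac12k^{-2}$ from the boundary
of that ball, so the position remains inside. The final momentum is at most
$2W_k+1+t_kQ_ke^k\le3W_{k'}$. Now translate to $x_{k'}$. The indices strictly between
$k$ and $k'$ are not wide, so this translation has length at most
$\sum_{k\le j<k'}j^{-2}$. The step can now be repeated from $x_{k'}$.

\emph{Step 4: the total cost.} Start at rest at $x_k$ for a large wide $k$, and
concatenate all the segments on the time interval $[0,1)$. Write the driver as
$X'+X''$, where $X'$ is constant during the loops and $X''$ vanishes outside them.
The length of $X'$ is at most $\sum_k(t_k+2k^{-2})<\infty$. Every increment of $X''$
is a sum of at most two increments taken within single loops. Hence, for every $p>1$,
\[
\|X''\|_p^p\le2^{p-1}\sum_k12\,Q_k^{15}e^{k/2}(4\varepsilon_k)^p
\le C\sum_ke^{-(p-1)k/2+o(k)}<\infty .
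\]
Since $\varepsilon_k\to0$, the driver extends continuously to $[0,1]$, and it belongs
to $\cX_{1+}$. The solution visits $x_k$ for all large wide $k$ before time $1$, so it
explodes.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:model}}\label{sec:model}

For small $c\ge0$, consider
\[
F_c(x)=x^{-1/2}-1+cx,\qquad x\in\C\setminus(-\infty,0],
\]
and write $H_0=H_{\Re F_c}$. For $c=0$ this is one of the superintegrable potentials
of \cite{FMSUW65}. The term $cx$ preserves separability and will provide the twist.

\emph{Step 1: separation of variables.} Put $x=(\alpha+i\beta)^2$ with $\alpha>0$,
and let $q_\alpha,q_\beta$ be the conjugate momenta. For any constant $E$ we have
$(\alpha^2+\beta^2)(H_0-E)=K_1+K_2$, where
\[
K_1=\tfrac18q_\alpha^2+(1-E)\alpha^2-\alpha-c\alpha^4,\qquad
K_2=\tfrac18q_\beta^2+(1-E)\beta^2+c\beta^4 .
\]
On $\{H_0=E\}$ the flow is therefore a time change of the flow of $K_1+K_2$. So the
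function $S$, obtained by putting $E=H_0$ in $K_1$, is an analytic first integral.
The level set $\{H_0=E,\ S=s\}$ is $\{K_1=s,\ K_2=-s\}$.

We work in the open set where $|\alpha-\frac12|<\frac14$ and $|H_0|<\frac1{10}$.
There the potential in $K_1$ is strictly convex, with an interior minimum value
$\lambda(E)<0$. Put $Y=S-\lambda(H_0)\ge0$. For small $\epsilon,y>0$ the sets
\[
K(\epsilon,y)=\{|H_0|\le\epsilon,\ Y\le y\}
\]
are compact, and they shrink to the periodic orbit $\Gamma=\{H_0=Y=0\}$ as
$\epsilon,y\to0$. On $\Gamma$, the coordinate $\alpha$ has a constant value
$\alpha_c$, and $\beta$ oscillates in an interval $[-\beta_c,\beta_c]$. Both numbers
depend smoothly on $c$, and $\alpha_0=\beta_0=\frac12$.

\emph{Step 2: position of the orbit.} The orbit comes to rest at
$x_c=(\alpha_c+i\beta_c)^2$, so $\Re F_c(x_c)=0$. Define
\[
\zeta=F_c'(x_c)(x-x_c),\qquad \Phi(\zeta)=F_c(x)-F_c(x_c),
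\]
and let $\Omega$ be the image of the slit plane. Then $\Phi(0)=0$ and $\Phi'(0)=1$.
Rotating $q$ by the argument of $F_c'(x_c)$ turns $H_0$ into $H_*$, and the symplectic
form changes only by a constant factor. We identify the two systems, so that
$(0,0)\in\Gamma$.

For $c=0$, one computes $F_0'(x_0)=1+i$ and $\Phi''(0)=\frac32(1+i)$. Along the orbit,
\[
\Re\zeta=\big(\tfrac12-\beta\big)\big(\tfrac32+\beta\big),\qquad|\beta|\le\tfrac12 .
\]
By continuity, for small $c>0$ we still have $\Re\Phi''(0)>0$, and the polynomial
$\Re\zeta/(\beta_c-\beta)$ is positive on $[-\beta_c,\beta_c]$. Fix such a $c$. The
projection of $\Gamma$ then meets $\{\Re\zeta\le0\}$ only at $0$.

In a small disc about $0$ we have $\Re\Phi'\ge\frac12$, and
$\Re\Phi(it)=-\frac12t^2\Re\Phi''(0)+O(t^3)\le0$ for real $t$. Integrating
horizontally gives $\Re\Phi(\zeta)\le\frac12\Re\zeta$ in the left half of the disc.
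Assertion (i) therefore holds if $O$ is a thin enough neighbourhood of the projection
of $\Gamma$. Fix $K=K(\epsilon_0,y_3)\subset O\times\R^2$.

\emph{Step 3: the twist.} For small $Y>0$, the level sets of $(H_0,S)$ are products
of two regular ovals. The differentials of $K_1$ and $K_2$ at fixed $E$ are
independent there, and are linear combinations of $\mathrm dH_0$ and $\mathrm dS$. So
$\mathrm dH_0$ and $\mathrm dS$ are independent too. The Liouville--Arnold theorem
\cite[Chapter 10]{Arn89} gives analytic action-angle coordinates in which
$H_0=h_0(I)$, where $2\pi I_1$ and $2\pi I_2$ are the areas enclosed by the ovals.

Let $T_1(s)$ and $T_2(s)$ be the periods of $\{K_1=s\}$ and $\{K_2=-s\}$. At fixed
energy, $2\pi\dd I_1=T_1\dd s$ and $2\pi\dd I_2=-T_2\dd s$. Hence the frequency ratio
is
\[
\varrho:=\partial_1h_0/\partial_2h_0=T_2/T_1 .
\]
We show that it is not constant in $s$ when $E=0$.

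To the right of $\alpha_c$, the polynomial $\alpha^2-\alpha-c\alpha^4$ has a local
maximum, with value $s_*$. This is lower than its maximum on the negative axis. So
$T_1$ is analytic on $(\lambda(0),s_*)$ and tends to infinity as $s\uparrow s_*$.
Moreover $s_*<1/(4c)$, because $\alpha^2-c\alpha^4\le1/(4c)$. For $T_2$, the
substitution $\beta(1+c\beta^2)^{1/2}=\sqrt{-s}\,\sin\phi$ gives
\[
T_2(s)=\sqrt2\int_0^{2\pi}g(-s\sin^2\phi)\dd\phi,\qquad
g(t)=\Big(\frac{1+\sqrt{1+4ct}}{2(1+4ct)}\Big)^{1/2}.
\]
This formula extends $T_2$ to a positive analytic function on $s<1/(4c)$. Thus
$T_2/T_1$ is positive and analytic on $(\lambda(0),s_*)$, and tends to $0$ at $s_*$.
It is therefore not constant on any subinterval. We can consequently fix a torus
$\{H_0=0,\ Y=y_0\}$, with $0<y_0<y_3$, at which $\varrho$ has non-zero derivative
along the energy level. Denote its action by $I_0$ and its frequency ratio by
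$\varrho_0$.

Let $\mathbf t$ be a unit tangent to $\{h_0=0\}$ at $I_0$. The choice of the torus
means that $D^2h_0(\mathbf t,\mathbf t)\neq0$. For $h_1=h_0+\mu h_0^2$ we have, at
$I_0$,
\[
\det D^2h_1=\det D^2h_0+2\mu|Dh_0|^2D^2h_0(\mathbf t,\mathbf t).
\]
Fix $\mu$ such that this is non-zero. The frequency ratio of $h_1$ is again
$\varrho$. Take discs $B'\subset B$ as in Theorem~\ref{thm:KAM} for $h_1$, so small
that $\T^2\times B$ lies in the interior of $K$ and that $\partial_2h_0$ and
$1+2\mu h_0$ do not vanish on $B$.

\emph{Step 4: the first integral.} Choose $y_1<y_0<y_2$ close to $y_0$, and then
$\epsilon_1,d_1>0$ small, such that the shell
\[
\Sigma=\{|H_0|\le\epsilon_1,\ y_1\le Y\le y_2\}
\]
lies in the interior of $\T^2\times B'$, and such that $\varrho-\varrho_0$ is at
least $2d_1$ on one of the faces $Y=y_1$, $Y=y_2$ and at most $-2d_1$ on the other.
For small $d_2>0$, the closed set
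\[
\mathcal C=\big\{t\in[\varrho_0-d_1,\varrho_0+d_1]:\ |j_1t+j_2|\ge d_2|j|^{-2}
\text{ for all }j\in\mathbb Z^2\setminus\{0\}\big\}
\]
has positive Lebesgue measure. Let $\vartheta(t)$ be the proportion of this measure
lying to the left of $t$, or to the right of $t$. We choose the side so that
$\vartheta(\varrho)=1$ on the face $Y=y_1$ and $\vartheta(\varrho)=0$ on the face
$Y=y_2$. The function $\vartheta$ is Lipschitz, and locally constant outside
$\mathcal C$.

Now let $H$ be sufficiently close to $H_0$ in $C^m(K)$. Apply Theorem~\ref{thm:KAM}
to $H+\mu H^2$, which has the same orbits as $H$ on $\T^2\times B$, with
$d_0=d_2\min_B|\partial_2h_1|$. As $Dh_1=\partial_2h_1\,(\varrho,1)$, the torus
$\Theta(\T^2\times\{I\})$ is invariant for every $I\in B'$ with
$\varrho(I)\in\mathcal C$.

Since $\Theta$ is close to the identity, $\tilde\varrho=\varrho\circ\Theta^{-1}$ is
defined near $\Sigma$, and is close to $\varrho$ in $C^1$. The function
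$\vartheta(\tilde\varrho)$ is a first integral there. Indeed, if $\tilde\varrho$
takes a value in $\mathcal C$ on an orbit segment, then the segment lies on an
invariant torus and $\tilde\varrho$ is constant on it. Otherwise, $\tilde\varrho$
stays in a single component of $\R\setminus\mathcal C$.

This function equals $1$ near the face $Y=y_1$ and $0$ near the face $Y=y_2$. Extend
it to $K\cap\{|H_0|\le\epsilon_1\}$ by $1$ where $Y<y_1$ and by $0$ where $Y>y_2$.
Multiply it by $\chi_1(H)$, where $\chi_1:\R\to[0,1]$ is smooth, equal to $1$ on
$[-\epsilon_1/4,\epsilon_1/4]$ and supported in $[-\epsilon_1/2,\epsilon_1/2]$. If
$|H-H_0|<\epsilon_1/8$ on $K$, the product is supported in
$K(5\epsilon_1/8,y_2)$. Extended by zero, it is a first integral of $H$ whose
Lipschitz constant is bounded independently of $H$. It equals $1$ on
$\mathcal N=\{|H_0|<\epsilon_1/8,\ Y<y_1\}$, which is a neighbourhood of $\Gamma$ and
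hence of $(0,0)$. This proves (ii). \qed

\end{document}
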